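# Optimal testing of generalized Reed–Muller codes with essentially the fewest possible queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K(d,q)$ be the least number of queries with which degree-$d$ polynomials over $\mathbb F_q$ can be tested with any nonzero advantage. We give a tester with $Q=46q^3K(d,q)$ queries that rejects every function at distance $\delta$ from the code with probability at least $\frac14\min(1,Q\delta)$. The optimal tester of Minzer and Zheng was only known to be within a factor exponential in $d$ of the best query complexity.

We also prove $K(d,q)\ge q^{-1}(p^{1/(p-1)}q)^{d/q}$ in characteristic $p$. Over every non-prime field this is exponentially larger than the dual distance, which was the best known lower bound. It is tight up to a factor $q^3$ and the replacement of $p$ by $2.8p$. The soundness analysis applies to every affine-invariant code with a single-orbit characterization.

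## 1. Introduction

Let $\mathbb F=\mathbb F_q$ have characteristic $p$, and put $\theta=q-q/p$. The code $\mathrm{RM}[n,q,d]$ consists of the functions $\mathbb F^n\to\mathbb F$ of total degree at most $d$. Write $\delta(f)$ for the relative Hamming distance of $f$ from the code under discussion.

A tester making at most $Q$ queries is **$c$-optimal** if it accepts every codeword with probability $1$ and rejects every $f$ with probability at least $c\min(1,Q\delta(f))$.

Let $K(d,q)$ be the least $K$ such that, for every $n$, some randomized, possibly adaptive, $K$-query algorithm accepts every word of $\mathrm{RM}[n,q,d]$ with strictly larger probability than it accepts any other function. This allows two-sided error and arbitrarily weak soundness. The regime of interest is $d\gg q$.

### Previous results

* The flat test [JPRZ, KR] makes $q^{\lceil (d+1)/\theta\rceil}$ queries. It was shown to be optimal in [BKSSZ] for $q=2$ and in [HSS] for each fixed $q$. Kaufman and Minzer [KM] showed that it is $q^{-O(1)}$-optimal.
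* Ron-Zewi and Sudan [RZS] proved $K(d,q)\le 3q^4(Cq)^{(d+1)/q}$ with $C=(2^{p-1}+p-1)^{1/(p-1)}\in(2,3]$. They remarked that the known lower bounds suggest a constant close to $1$.
* Minzer and Zheng [MZ, Theorem 1.1] showed that the Ron-Zewi–Sudan test is $q^{-O(1)}$-optimal, with $Q\le q^{p+O(1)}(3q)^{\lceil (d+1)/(q-1)\rceil}$. As I recall it, the abstract of their proceedings version has $(2p-1)^{1/(p-1)}$ in place of $3$. I have not been able to check that version, and nothing below relies on it.
* Kelman, Meir and Zheng [KMZ] obtained $\Omega(1)$-optimal testers. These make at least as many queries as the flat test.
* The best lower bound on $K(d,q)$ that I know of is the dual distance, roughly $q^{(d+1)/(q-1)}$; see [KR, RZS, MZ].

For every non-prime $q$, these results leave a gap exponential in $d$ between the best optimal tester and the lower bound. They also leave open whether optimal soundness costs more queries than weak soundness.

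### New results

**Theorem 1 (main theorem).** For all $q,d,n$, the code $\mathrm{RM}[n,q,d]$ has a non-adaptive $\frac14$-optimal tester with $Q=46\,q^3K(d,q)$.

The soundness constant is absolute, and no family of testers for all $n$ can save more than a factor $46q^3$ in queries. By repetition, $O(q^3K(d,q)+1/\delta)$ queries suffice to reject $\delta$-far functions with probability $2/3$.

**Theorem 2.** Let $\beta_2=3$, $\beta_3=\sqrt{35}$, and $\beta_p=2.8p$ for $p\ge5$. Then
$$
q^{-1}\big(p^{1/(p-1)}q\big)^{d/q}\ \le\ K(d,q)\ \le\ q^{2}\big(\beta_p^{1/(p-1)}q\big)^{d/q}.
$$

The lower bound exceeds the dual distance by a factor of at least $q^{-2}\big(p^{1/(p-1)}/q^{1/(q-1)}\big)^{d/q}$. This is exponential in $d$ whenever $q>p$. In characteristic $2$, the constant $3$ of [RZS, MZ] therefore cannot be lowered below $2$. In general,
$$
\log\big(K(d,q)/q^{d/q}\big)=\Theta\Big(\frac{d\log p}{pq}\Big)\pm O(\log q),
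$$
with absolute constants.

Theorem 1 comes from a general statement. Let $\mathcal H$ be a nonempty set of nonzero functions $\mathbb F^k\to\mathbb F$. The **$\mathcal H$-test** picks a uniformly random affine map $T:\mathbb F^k\to\mathbb F^n$, not necessarily injective, and accepts $f$ if
$$
\sum_{a\in\mathbb F^k}\mu(a)f(T(a))=0\qquad\text{for all }\mu\in\mathcal H .
$$
Let $\mathcal C_n(\mathcal H)$ be the set of functions that are always accepted. This is a *single-orbit characterization* in the sense of [KS].

**Theorem 3.** Suppose the union of the supports of the members of $\mathcal H$ has size $N$. Then $\mathcal C_n(\mathcal H)$ has a non-adaptive $\frac14$-optimal tester with $Q=46q^3N$.

Optimal testers of this kind were known for flat tests [HRS, KM] and for sets $\mathcal H$ of a special product form [MZ]. Minzer and Zheng asked whether the product form can be dropped. Theorem 3 drops it, at the price of adding some auxiliary checks. Remark 12 shows that the $\mathcal H$-test alone need not be optimal.

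**What is not claimed.** I do not determine the exact growth rate of $K(d,q)$. For $p=2$, the base in the upper bound of Theorem 2 is that of [RZS]. For $p\ge3$ it improves on [RZS] and on the arXiv version of [MZ], but not on the figure $2p-1$ recalled above. Theorem 1 inherits every valid upper bound on $K(d,q)$. Its tester uses a minimum-support polynomial found by a finite search that does not depend on $n$. Section 6 gives explicit polynomials that can be used instead.

**Ideas taken from earlier work.** Locating errors through the poor expansion of the rejecting set is the strategy of [KM]. The rank-one walk and Lemma 5 are from [MZ]. Lemma 8 is a fourth-moment argument in the style of [DKKMS, KM]. Section 5 uses monomial extraction [KS], canonical monomials [HSS, RZS], and the link between testers and dual codewords [BHR]. The use of $p$-th powers in Lemma 15 is in the spirit of Fedder's criterion [Fed]. All the statements needed from these works are proved here.

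## 2. Conventions

Every function $\mathbb F^s\to\mathbb F$ is given by a unique *reduced* polynomial, one with all individual degrees below $q$. The degree of the function is the degree of that polynomial. We write $\langle f,g\rangle=\sum_x f(x)g(x)$ and $\|f\|=\Pr_x[f(x)\ne0]$.

We use Lucas's theorem, the Schwartz–Zippel lemma, and two standard facts.

* **(F1)** For $j\ge 0$, the sum $\sum_{t\in\mathbb F}t^j$ is $-1$ if $j$ is a positive multiple of $q-1$, and is $0$ otherwise.
* **(F2)** A function $P:\mathbb F^s\to\mathbb F$ is orthogonal to all functions of degree less than $D$ if and only if $\deg P\le s(q-1)-D$.

Throughout,
$$\varepsilon_0=\frac1{10q^2}.$$

## 3. A structure theorem

Identify an affine map $\mathbb F^k\to\mathbb F^n$ with an $n\times(k+1)$ matrix $T$, with columns numbered $0,\dots,k$. Thus $T(a)=T\hat a$, where $\hat a=(1,a)$.

**Proposition 4.** Let $F(T)=\sum_{a\in\mathbb F^k}f_a(T\hat a)$, where the $f_a:\mathbb F^n\to\mathbb F$ are arbitrary. Suppose $\varepsilon:=\Pr_T[F(T)\neq0]\le\varepsilon_0$. Then there are functions $g_a:\mathbb F^n\to\mathbb F$ with
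$$
F(T)=\sum_a g_a(T\hat a)\ \text{ for every }T,\qquad\text{and}\qquad \sum_a\|g_a\|\le\tfrac54\varepsilon .
$$

We fix such an $F$ for the rest of this section.

### The rank-one walk

Consider the step $T\mapsto T+v\ell^{\top}$, with $v\in\mathbb F^n$ and $\ell\in\mathbb F^{k+1}$ uniform and independent. Fix a nontrivial additive character $\chi$ of $\mathbb F$. The characters $\chi_X(T)=\chi(\sum_{i,j}X_{ij}T_{ij})$ diagonalize this walk, with eigenvalues
$$
\mathbb E_{v,\ell}\,\chi(v^\top X\ell)=\Pr_\ell[X\ell=0]=q^{-\operatorname{rank}X}. \tag{1}
$$

For fixed $T$ and $v$, put
$$
\psi(\ell)=F(T+v\ell^\top)=\sum_a f_a\big(T\hat a+(\ell^\top\hat a)v\big).
$$
Each summand is a function of one linear form in $\ell$. Hence
$$
\deg\psi\le q-1. \tag{2}
$$

**Lemma 5.**
(a) If $F(T)\ne0$, then $\Pr_\ell[F(T+v\ell^\top)\neq0]\ge1/q$ for every $v$.
(b) For every nonzero $\xi\in\mathbb F^n$ and every row vector $z$, we have $\Pr[F(T)\ne0\mid \xi^\top T=z]\le q\varepsilon$.

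*Proof.* Part (a) follows from (2) and Schwartz–Zippel. For (b), fix $v$ with $\xi^\top v=1$. If $T$ is uniform subject to $\xi^\top T=z$ and $\ell$ is uniform, then $T+v\ell^\top$ is a uniform matrix. Now apply (a). ∎

For nonzero $w\in\mathbb F^{k+1}$ and $x\in\mathbb F^n$, let $Z(w,x)=\{T:Tw=x\}$. We use the following observation repeatedly.

**(U)** Fix $\ell$ with $\ell^\top w\ne0$. If $T\in Z(w,x)$ and $v\in\mathbb F^n$ are uniform and independent, then $T+v\ell^\top$ is a uniform matrix.

Indeed, $(T,v)\mapsto T+v\ell^\top$ is a bijection from $Z(w,x)\times\mathbb F^n$ onto the set of all matrices.

**Lemma 6.** For all $w\neq0$ and $x$, there is $\gamma(w,x)\in\mathbb F$ with
$$\Pr_{T\in Z(w,x)}[F(T)\ne\gamma(w,x)]\le2q\varepsilon.$$

*Proof.* Write $Z=Z(w,x)$ and fix $\ell_1$ with $\ell_1^\top w=1$. Choose $T\in Z$, $v\in\mathbb F^n$ and $\ell\in w^\perp$ uniformly and independently. Put $T'=T+v\ell^\top$. Then $T'$ is also uniform in $Z$ and independent of $v$.

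By (2) and (F1), the sum $\sum_\lambda\psi(\ell+\lambda\ell_1)$ is minus the value at $\ell_1$ of the degree-$(q-1)$ part of $\psi$. It does not depend on $\ell$, so
$$
\sum_{\lambda\in\mathbb F}F(T+\lambda v\ell_1^\top)=\sum_{\lambda\in\mathbb F}F(T'+\lambda v\ell_1^\top).
$$
By (U), each term with $\lambda\ne0$ is nonzero with probability $\varepsilon$. Therefore $\Pr[F(T)\ne F(T')]\le2(q-1)\varepsilon$.

The set $Z$ is a coset of the space of matrices with rows in $w^\perp$. So $T\mapsto T'$ is a copy of the rank-one walk on $n\times k$ matrices. By (1), its nontrivial eigenvalues are at most $1/q$. Writing $\pi_y=\Pr_Z[F=y]$, we get
$$
\Pr[F(T)=F(T')]\le\sum_y\Big(\pi_y^2+\frac{\pi_y-\pi_y^2}{q}\Big).
$$
Hence
$$
2(q-1)\varepsilon\ \ge\ \Big(1-\frac1q\Big)\Big(1-\sum_y\pi_y^2\Big)\ \ge\ \Big(1-\frac1q\Big)\big(1-\max_y\pi_y\big).
$$
Take $\gamma(w,x)$ to be the most likely value. ∎

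The next lemma shows that errors cannot sit at "points at infinity".

**Lemma 7.** If $w_0=0$, then $\gamma(w,x)=0$.

*Proof.* Choose $j\ge1$ with $w_j\neq0$. Let $b_0,\dots,b_k$ be the standard basis of $\mathbb F^{k+1}$, and put
$$
\Delta(T,v)=\sum_{\lambda\in\mathbb F}F(T+\lambda vb_0^\top)-\sum_{\lambda\in\mathbb F}F(T+\lambda vb_j^\top).
$$
The contribution of $f_a$ is $\sum_\lambda f_a(T\hat a+\lambda v)-\sum_\lambda f_a(T\hat a+\lambda a_jv)$, which vanishes if $a_j\ne0$. So $\Delta(T,v)$ does not depend on column $j$ of $T$.

Take $T\in Z(w,x)$ and $v$ uniform and independent, and write $\gamma=\gamma(w,x)$. Since $w_0=0$, each $T+\lambda vb_0^\top$ is uniform in $Z(w,x)$. By (U), each $T+\lambda vb_j^\top$ with $\lambda\ne0$ is a uniform matrix. Thus $\Delta(T,v)=q\gamma-\gamma=-\gamma$, except with probability at most $(2q^2+q)\varepsilon$.

Now obtain $T'$ by resampling column $j$ of $T$ uniformly. The equation $Tw=x$ only determines column $j$ from the other columns, so $T'$ is a uniform matrix. Thus $\Delta(T',v)=0$, except with probability at most $2q\varepsilon$.

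We always have $\Delta(T,v)=\Delta(T',v)$, and $(2q^2+3q)\varepsilon<1$. Hence $\gamma=0$. ∎

**Lemma 8.** If $\varepsilon>0$, then $\gamma(w,x)\ne0$ for some $w$ and $x$.

*Proof.* Suppose not. Let $\phi$ be the real-valued indicator of $\{F\ne0\}$. Let $\phi_1$ be the part of its Fourier expansion on matrices of rank one; this is a real function. Put $W=\|\phi_1\|_2^2$, and let $W'$ be the Fourier weight on ranks at least two.

Parseval gives $\varepsilon=\varepsilon^2+W+W'$. Lemma 5(a) and (1) give $\varepsilon/q\le\varepsilon^2+W/q+W'/q^2$. Together these imply $W'\le q\varepsilon^2$. Therefore
$$
0.9\,\varepsilon\le\varepsilon-(q+1)\varepsilon^2\le W\le\varepsilon. \tag{3}
$$

Let $w$ and $\xi$ range over representatives of the one-dimensional subspaces of $\mathbb F^{k+1}$ and $\mathbb F^n$. Define
$$
A_w=\mathbb E[\phi\mid Tw]-\varepsilon,\qquad B_\xi=\mathbb E[\phi\mid\xi^\top T]-\varepsilon,\qquad C_{\xi,w}=\mathbb E[\phi\mid\xi^\top Tw]-\varepsilon .
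$$
These are the parts of $\phi_1$ on the rank-one matrices with row space $\mathbb Fw$, with column space $\mathbb F\xi$, and with both. So each of the three families is an orthogonal decomposition of $\phi_1$.

Our assumption and Lemma 6 give $|A_w|\le2q\varepsilon$. Lemma 5(b) gives $|B_\xi|\le q\varepsilon$. Since $C_{\xi,w}$ is a conditional expectation of $B_\xi$, also $|C_{\xi,w}|\le q\varepsilon$.

A sum of two rank-one matrices has rank two exactly when they share neither their row space nor their column space. Therefore
$$
\phi_1^2=\Phi+\sum_wA_w^2+\sum_\xi B_\xi^2-\sum_{\xi,w}C_{\xi,w}^2,
$$
where $\Phi$ is the rank-two part of $\phi_1^2$. We bound each rank separately.

* *Rank zero.* The mean of $\phi_1^2$ is $W$.
* *Rank one.* The functions $A_w^2-\mathbb EA_w^2$ have disjoint Fourier supports. So their sum has squared norm at most $\sum_w\mathbb EA_w^4\le(2q\varepsilon)^2W$. The same argument bounds each of the other two families by $(q\varepsilon)^2W$. The rank-one part of $\phi_1^2$ thus has norm at most $4q\varepsilon\sqrt W$.
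* *Rank two.* A decomposition $Y=X+X'$ of a rank-two matrix into rank-one matrices is determined by the column spaces of $X$ and $X'$. These are distinct lines in the column space of $Y$, so there are at most $q(q+1)$ ordered decompositions. Cauchy–Schwarz gives $\|\Phi\|_2^2\le q(q+1)W^2$.

Using $W\le\varepsilon\le 1/(10q^2)$ and $q\ge2$, we obtain
$$
\|\phi_1\|_4^4\le(q^2+q+1)W^2+16q^2\varepsilon^2W\le(0.175+0.04)\,\varepsilon<\varepsilon/4 .
$$
By Hölder's inequality, $W^4=(\mathbb E\,\phi\phi_1)^4\le\varepsilon^3\|\phi_1\|_4^4<\varepsilon^4/4$. This contradicts (3). ∎

*Proof of Proposition 4.* We induct on the size of the support of $F$. If $F=0$, take all $g_a=0$.

Otherwise, by Lemmas 7 and 8 and after rescaling $(w,x)$, there are $a$ and $x$ with $\gamma:=\gamma(\hat a,x)\neq0$. The function
$$F'(T)=F(T)-\gamma\cdot\mathbf 1[T\hat a=x]$$
has the same form as $F$. It differs from $F$ only on $Z(\hat a,x)$, a set of measure $q^{-n}$.

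On that set, $F$ is nonzero with probability at least $1-2q\varepsilon$, and $F'$ is nonzero with probability at most $2q\varepsilon$. Since $4q\varepsilon\le\frac15$,
$$\Pr[F'\ne0]\le\varepsilon-\tfrac45q^{-n}.$$
Apply the induction hypothesis to $F'$, and then add $\gamma$ to $g_a(x)$. This increases $\sum_a\|g_a\|$ by at most $q^{-n}$. ∎

## 4. From a characterization to an optimal tester

The **$r$-sum test** picks a uniform affine map $A:\mathbb F^r\to\mathbb F^n$ and accepts $f$ if $\sum_{y\in\mathbb F^r}f(A(y))=0$. Let $\mathcal Z_r$ be the space of functions that it always accepts. Then $\{0\}=\mathcal Z_0\subseteq\mathcal Z_1\subseteq\cdots$, and $\mathcal Z_{n+1}$ contains every function.

Call $\nu:\mathbb F^k\to\mathbb F$ **$r$-balanced** if it sums to zero on every affine subspace of codimension at most $r$. Equivalently, it sums to zero on every fibre of every affine map $\mathbb F^k\to\mathbb F^r$. Every function is $(-1)$-balanced by convention. We need two counting facts, for $r\ge0$.

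**(S1)** A nonzero $r$-balanced function has support of size greater than $q^r$.

To see this, fix a point of the support and take a uniform affine map to $\mathbb F^r$. The fibre through that point always contains another point of the support. Each given other point lies in it with probability $q^{-r}$.

**(S2)** A nonzero $g\in\mathcal Z_r$ has $\|g\|\ge q^{-r}$.

To see this, take $A$ uniform subject to $A(0)$ being a fixed point of the support. Each of the other $q^r-1$ points $A(y)$ is uniform, and at least one of them lies in the support.

**Lemma 9.** If $f$ has distance $\eta$ from $\mathcal Z_m$, then the $m$-sum test rejects $f$ with probability at least $\min(\varepsilon_0,\frac45q^m\eta)$.

*Proof.* Suppose the rejection probability is $\varepsilon\le\varepsilon_0$. Apply Proposition 4 to $F(T)=\sum_{a\in\mathbb F^m}f(T(a))$.

Conditioned on $T(a)=x$, each $T(a')$ with $a'\ne a$ is uniform. So $F(T)=g_a(x)$ with conditional probability at least $1-\frac54\varepsilon>\frac12$. Since $F$ is invariant under translations of $\mathbb F^m$, this conditional distribution of $F$ does not depend on $a$.

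Hence all the $g_a$ equal one function $g$. Then $f-g\in\mathcal Z_m$, and $q^m\eta\le q^m\|g\|\le\frac54\varepsilon$. ∎

**Lemma 10.** If $\mu$ is $(m-1)$-balanced but not $m$-balanced, then $\mathcal C_n(\{\mu\})\subseteq\mathcal Z_m$.

*Proof.* Choose an affine map $\pi:\mathbb F^k\to\mathbb F^m$ such that $\nu(y)=\sum_{a:\pi(a)=y}\mu(a)$ satisfies $\nu(0)\neq0$. Since $\mu$ is $(m-1)$-balanced, $\nu$ sums to zero on every line. Hence $\sum_{\lambda\ne0}\nu(\lambda y)=-\nu(0)$ for $y\neq 0$. This identity also holds for $y=0$, since $q-1=-1$ in $\mathbb F$.

For $f\in\mathcal C_n(\{\mu\})$ and any affine $A:\mathbb F^m\to\mathbb F^n$, we get
$$
0=\sum_{\lambda\neq0}\sum_a\mu(a)\,f\big(A(\lambda^{-1}\pi(a))\big)=\sum_y\sum_{\lambda\ne0}\nu(\lambda y)f(A(y))=-\nu(0)\sum_yf(A(y)).\qquad∎
$$

The next lemma is what removes the need for any product structure. It says that inside $\mathcal Z_m$ the rejection probability cannot be small and positive.

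**Lemma 11 (gap lemma).** Let $\mu$ be $(m-1)$-balanced and let $f\in\mathcal Z_m$. Then the $\{\mu\}$-test rejects $f$ with probability either $0$ or greater than $\varepsilon_0$.

*Proof.* Suppose the probability lies in $(0,\varepsilon_0]$. Proposition 4 gives functions $g_a$, not all zero, such that
$$
\sum_a\mu(a)f(T(a))=\sum_ag_a(T(a))\ \text{ for all }T,\qquad\sum_a\|g_a\|\le\tfrac54\varepsilon_0<\tfrac1q. \tag{4}
$$
Let $r\ge0$ be the largest integer such that some $g_a\notin\mathcal Z_r$. Choose an affine $A:\mathbb F^r\to\mathbb F^n$ for which the function $\nu(a)=\sum_yg_a(A(y))$ is not identically zero. Put $c=\sum_yf(A(y))$.

Let $\pi_1,\dots,\pi_r:\mathbb F^k\to\mathbb F$ be any affine functions. For $\lambda\in\mathbb F^r$, define the affine map
$$T_\lambda(a)=A\big(\lambda_1\pi_1(a),\dots,\lambda_r\pi_r(a)\big).$$
For every $h:\mathbb F^r\to\mathbb F$ and $z\in\mathbb F^r$,
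$$
\sum_{\lambda\in\mathbb F^r}h(\lambda_1z_1,\dots,\lambda_rz_r)=\Big(\sum_yh(y)\Big)\prod_iz_i^{q-1}.
$$
This is clear when all $z_i\neq0$, and otherwise both sides vanish. So summing the identity (4) over the maps $T_\lambda$ gives
$$
\sum_a\big(\nu(a)-c\mu(a)\big)\prod_{i=1}^r\pi_i(a)^{q-1}=0 .
$$
Any of the $\pi_i$ may be replaced by the constant $1$. Expanding $\prod_i(1-\pi_i^{q-1})$, we conclude that $\nu-c\mu$ sums to zero on $\{\pi_1=\dots=\pi_r=0\}$. Thus $\nu-c\mu$ is $r$-balanced.

The function $c\mu$ is also $r$-balanced. If $r\le m-1$ this is the hypothesis on $\mu$, and if $r\ge m$ then $c=0$. Hence $\nu$ is $r$-balanced.

By (S1), more than $q^r$ of the $g_a$ are nonzero. They all lie in $\mathcal Z_{r+1}$, so by (S2) each has $\|g_a\|\ge q^{-r-1}$. Therefore $\sum_a\|g_a\|>1/q$, contradicting (4). ∎

### Proof of Theorem 3

Let $m\ge0$ be the least integer such that some $\mu\in\mathcal H$ is not $m$-balanced. By (S1), $q^m\le qN$. It therefore suffices to prove the following statement and take $M=qN$.

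> **(∗)** For every integer $M\ge\max(N,q^m)$, the code $\mathcal C=\mathcal C_n(\mathcal H)$ has a non-adaptive $\frac14$-optimal tester with $Q=46q^2M$.

**The tester.** Run $20q^2$ copies of the $\mathcal H$-test and $\lceil25q^2M/q^m\rceil$ copies of the $m$-sum test, all independently. Accept if all of them accept.

The number of queries is at most $20q^2M+25q^2M+M\le Q$. Codewords are always accepted, by Lemma 10.

For soundness, let $f'\in\mathcal Z_m$ be nearest to $f$, at distance $\eta$. By Lemma 9, the sum tests all accept with probability at most $\exp(-\min(1,20q^2M\eta))$. If $f'\in\mathcal C$, or if $20q^2M\eta\ge1$, this is at most
$$
\exp\big(-\min(1,20q^2M\delta(f))\big). \tag{5}
$$

In the remaining case, $f'\notin\mathcal C$ and $N\eta<\varepsilon_0/2$. By Lemma 11, the $\mathcal H$-test rejects $f'$ with probability greater than $\varepsilon_0$. Each of its $N$ queries is uniform, so it rejects $f$ with probability at least $\varepsilon_0-N\eta\ge1/(20q^2)$. All its copies then accept with probability at most $\mathrm e^{-1}$, which is again at most (5).

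In every case, $f$ is rejected with probability at least
$$
(1-\mathrm e^{-1})\min\big(1,\tfrac{20}{46}Q\delta(f)\big)\ \ge\ \tfrac14\min(1,Q\delta(f)).\qquad∎
$$

**Remark 12.** The $\mathcal H$-test alone need not be optimal. Let $q=2$ and $k\geq2$, and let $\mu$ be the indicator of $\mathbb F_2^k$ with two points removed. Then $N=2^k-2$, and $\mathcal C_n(\{\mu\})$ consists of the constants. The function $f=x_1\cdots x_{k-1}$ has $N\delta(f)\ge1$. But $f\in\mathcal Z_k$, so the test just compares $f$ at two random points. It rejects with probability at most $2^{2-k}$.

## 5. Reed–Muller codes: proof of Theorem 1

We show that $\mathrm{RM}[n,q,d]$ has a single-orbit characterization of size at most $qK(d,q)$.

Call $P:\mathbb F^s\to\mathbb F$ an **$s$-detector** if it is orthogonal to all functions of degree less than $s\theta$, and $\langle P,(x_1\cdots x_s)^\theta\rangle\ne0$. By (F1) and (F2), this is equivalent to:
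$$
\deg P\le s(q/p-1),\ \text{ and the monomial }(x_1\cdots x_s)^{q/p-1}\text{ occurs in }P. \tag{6}
$$
Let $\kappa(s)$ be the least support size of an $s$-detector, with $\kappa(0)=1$. In this section, write
$$d+1=s\theta+\rho,\qquad 1\le\rho\le\theta,$$
so that $s=\lfloor d/\theta\rfloor$.

**Lemma 13.** There is a nonzero function $\nu$ orthogonal to $\mathrm{RM}[s+1,q,d]$ with support size at most $K(d,q)$. Moreover, $\kappa(s)\le K(d,q)$.

*Proof.* Take $n=s+1$ and $g=(x_1\cdots x_s)^\theta x_{s+1}^\rho$, which has degree $d+1$. Let $h$ be a uniformly random codeword. Then $g+h$ is never a codeword.

Suppose that on every set $S$ of at most $K(d,q)$ points, $g$ agrees with some codeword. Then $h|_S$ and $(g+h)|_S$ have the same distribution. So every leaf of every decision tree of depth at most $K(d,q)$ is reached with the same probability on $h$ as on $g+h$. The two average acceptance probabilities are then equal, contradicting the definition of $K(d,q)$.

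Hence on some such set $S$, the function $g$ agrees with no codeword. By linear duality, some $\nu$ supported on $S$ is orthogonal to the code but not to $g$. The function $P(a)=\sum_y\nu(a,y)y^\rho$ is then an $s$-detector with support size at most $|S|$. ∎

**Lemma 14.** Let $P$ be an $s$-detector, and define $\mu(a,y)=P(a)\sum_{j=0}^{q-1-\rho}y^j$ on $\mathbb F^{s+1}$. Then $\mathcal C_n(\{\mu\})=\mathrm{RM}[n,q,d]$ for every $n$. In particular, $K(d,q)\le q\,\kappa(s)$.

*Proof.* We have $\deg\mu\le(s+1)(q-1)-(d+1)$. By (F2), every codeword lies in $\mathcal C=\mathcal C_n(\{\mu\})$.

Conversely, suppose $\mathcal C$ contains a function of degree greater than $d$. By adding dummy variables, we may assume $n\ge s+1$.

The space $\mathcal C$ is closed under all affine substitutions. It also contains every monomial of each of its members. Indeed, if $\sum_\alpha c_\alpha x^\alpha\in\mathcal C$ is reduced, then $\sum_\alpha c_\alpha\lambda^\alpha x^\alpha\in\mathcal C$ for all $\lambda\in\mathbb F^n$, and the functions $\lambda\mapsto\lambda^\alpha$ are linearly independent.

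Among the reduced monomials $x^\alpha\in\mathcal C$ of degree greater than $d$, choose one for which $(\min(\alpha_i,\theta))_{i\le n}$ is lexicographically largest. We claim that
$$
\alpha_1,\dots,\alpha_s\ge\theta\qquad\text{and}\qquad\alpha_{s+1}\ge\rho. \tag{7}
$$

This is clear if all $\alpha_i\ge\theta$. Otherwise, let $i$ be least with $\alpha_i<\theta$. Suppose there is $j>i$ with $\alpha_j>0$, or $j<i$ with $\alpha_j>\theta$. Let $t$ be the largest power of $p$ dividing $\alpha_j$. Then:

* $t\le q/p$, so $\alpha_i+t\le q-1$;
* $\binom{\alpha_j}{t}\ne0$ in $\mathbb F$, by Lucas's theorem;
* if $j<i$, then $\alpha_j-t\ge\theta$, because $t$ divides both $\alpha_j$ and $\theta$.

Substitute $x_j\mapsto x_j+x_i$ and extract the monomial $x^\alpha x_i^t/x_j^t$. This contradicts the choice of $\alpha$. So $\alpha=(\theta,\dots,\theta,\alpha_i,0,\dots,0)$. Its degree is at least $s\theta+\rho$, which proves (7).

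Now substitute $x_i\mapsto x_i+1$ for $i\le s$, and $x_i\mapsto1$ for $i>s+1$. By Lucas's theorem, $\binom{\alpha_i}{\theta}\ne0$ for $\theta\le\alpha_i<q$. So
$$(x_1\cdots x_s)^\theta x_{s+1}^u\in\mathcal C,\qquad\text{where }u=\alpha_{s+1}\in[\rho,q-1].$$
But (F1) gives $\sum_y\sum_{j=0}^{q-1-\rho}y^{j+u}=-1$. The inner product of this monomial with $\mu$ is therefore $-\langle P,(x_1\cdots x_s)^\theta\rangle\neq0$, a contradiction. ∎

*Proof of Theorem 1.* Take an $s$-detector of minimum support, and let $\mu$ be as in Lemma 14. By Lemma 13, its support size satisfies $N\le q\kappa(s)\le qK(d,q)$.

Let $m$ be least such that $\mu$ is not $m$-balanced. Then $m\ge1$, since constants pass the test. The indicator of any affine subspace of $\mathbb F^{s+1}$ of codimension at most $m-1$ always passes the $\{\mu\}$-test. By Lemma 14 it has degree at most $d$. So the function $\nu$ of Lemma 13 is $(m-1)$-balanced, and (S1) gives $q^{m-1}<K(d,q)$.

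Now apply (∗) with $M=qK(d,q)$. ∎

## 6. The size of detectors: proof of Theorem 2

### The lower bound

The idea is that any $p$ translates of the support of a detector have a large intersection.

**Lemma 15.** $\kappa(s)\ge(pq^{p-1})^{s/p}$.

*Proof.* Let $P$ be an $s$-detector with support $S$. Let $\sum_\alpha c_\alpha x^\alpha$ be its homogeneous part of degree $s(q/p-1)$. By (6) this is its top part, and the coefficient $c$ of $(x_1\cdots x_s)^{q/p-1}$ is nonzero.

Fix any $v_1,\dots,v_p\in\mathbb F^s$ and put
$$G(x)=\prod_{j=1}^pP(x+v_j).$$
Before reduction, the top homogeneous part of $G$ is
$$\Big(\sum_\alpha c_\alpha x^\alpha\Big)^p=\sum_\alpha c_\alpha^px^{p\alpha},$$
of degree $s(q-p)$. Every $\alpha$ in this sum other than $(q/p-1,\dots,q/p-1)$ has a coordinate $\alpha_i\ge q/p$. For such $\alpha$, reduction lowers the degree of $x^{p\alpha}$. So the reduced form of $G$ is
$$
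c^p(x_1\cdots x_s)^{q-p}+(\text{terms of lower degree}).
$$

For $\sigma\in\{0,\dots,p-1\}^s$, the reduced form of $x^\sigma G$ is therefore $c^px^\sigma(x_1\cdots x_s)^{q-p}$ plus terms of lower degree. These $p^s$ functions are linearly independent, and they all vanish outside the support of $G$. Hence
$$
\big|(S-v_1)\cap\dots\cap(S-v_p)\big|\ge p^s .
$$
Averaging over independent uniform $v_1,\dots,v_p$ gives $q^s(|S|/q^s)^p\ge p^s$, as required. ∎

We have $s>d/\theta-1$, $(pq^{p-1})^{1/p}\le q$, and $p\theta=(p-1)q$. So Lemmas 13 and 15 give
$$
K(d,q)\ \ge\ q^{-1}(pq^{p-1})^{d/(p\theta)}\ =\ q^{-1}\big(p^{1/(p-1)}q\big)^{d/q}.
$$

### The upper bound

**Lemma 16.** If $L\geq 1$ and $(p-1)L\le q-1$, then
$$\kappa(pL)\le\binom{pL+1}{L+1}q^{(p-1)L}.$$

*Proof.* Put $s=pL$ and $m=(p-1)L$, so that $s\theta=mq$ and $m<q$. Given $g:\mathbb F^s\to\mathbb F$, let $G(x_0,\dots,x_s)$ be the reduced polynomial of $g(x_1-x_0,\dots,x_s-x_0)$. Define
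$$
\Lambda(g)=\text{the coefficient of }u^m\text{ in }G(u,\dots,u)\in\mathbb F[u].
$$
This is linear in $g$, so $\Lambda(g)=\langle P,g\rangle$ for a unique function $P$. We show that $P$ is a detector with small support. Below, reduction modulo the polynomials $x_i^q-x_i$ is extended $\mathbb F[u]$-linearly; the variable $u$ is never reduced.

*Support.* The value $\Lambda(g)$ is the sum of the coefficients of the degree-$m$ monomials of $G$. Each such monomial involves at most $m$ variables. Its coefficient is therefore determined by the values of $G$ on an $m$-dimensional coordinate subspace. So $\Lambda(g)$ depends on at most
$$\binom{s+1}{m}q^m=\binom{pL+1}{L+1}q^m$$
values of $g$.

*Detection.* Let $g=(x_1\cdots x_s)^\theta$. The polynomial $\prod_i(x_i-x_0)^\theta$ is already reduced in $x_1,\dots,x_s$. So we may set these variables to $u$ before reducing in $x_0$. This gives $(u-x_0)^{mq}=(u^q-x_0^q)^m$, which reduces to $(u^q-x_0)^m$. Thus $G(u,\dots,u)=(u^q-u)^m$, and $\Lambda(g)=(-1)^m\ne0$.

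*Orthogonality.* Let $R_j(u)$ be obtained by reducing $(x-u)^j$ modulo $x^q-x$ and then setting $x=u$. We claim that for $j<mq$,
$$
R_j\text{ is congruent modulo }u^q\text{ to a polynomial of degree at most }\lfloor j/q\rfloor. \tag{8}
$$
Write $j=bq+r$ with $0\le r<q$; note that $b<q$. Modulo $u^q$ and $x^q-x$, we have $(x-u)^j\equiv x^b(x-u)^r$. There are two cases.

* If $b+r<q$, this polynomial is reduced. Its value at $x=u$ is $u^b$ or $0$.
* If $b+r\ge q$, then $r>0$. Write $x^b(x-u)^r=x^qH+H'$, where $\deg_xH'<q$ and $H(x,u)$ is homogeneous of degree $b+r-q\le b-1$. The reduced form is $xH+H'=x^b(x-u)^r-(x^q-x)H$. At $x=u$ this is congruent to $uH(u,u)$, which has degree at most $b$.

This proves (8).

Now let $\deg g<mq$. Since $x_i-x_0=(x_i-u)-(x_0-u)$, the polynomial $g(x_1-x_0,\dots,x_s-x_0)$ is an $\mathbb F$-linear combination of products $\prod_{i=0}^s(x_i-u)^{j_i}$ with $\sum_i j_i<mq$. So $G(u,\dots,u)$ is the same combination of the products $\prod_iR_{j_i}(u)$.

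By (8), each of these products is congruent modulo $u^q$ to a polynomial of degree at most $\sum_i\lfloor j_i/q\rfloor<m$. Since $m<q$, we get $\Lambda(g)=0$. ∎

It remains to combine these blocks. By (6), a product of detectors in disjoint sets of variables is a detector. So $\kappa(s+s')\le\kappa(s)\kappa(s')$. Also $\kappa(s)\le q^s$. We claim that for all $s$,
$$
\kappa(s)\le q\,(\beta_pq^{p-1})^{s/p}. \tag{9}
$$

If $q=p$, this follows from $\kappa(s)\le q^s$ and $\beta_p\ge p$. So assume $q\ge p^2$. Then Lemma 16 applies to every $L\le p+1$. Put $b(L)=\binom{pL+1}{L+1}$. We choose $L$ so that
$$b(L)\le\beta_p^L\qquad\text{and}\qquad b(L')\le p\,\beta_p^{L'}\ \text{ for }0\le L'<L.$$

* For $p=2$, take $L=1$. Here $b(0)=1$ and $b(1)=3$.
* For $p=3$, take $L=2$. Here $b(1)=6$ and $b(2)=35$.
* For $p\ge5$, take $L=p+1$. For $j\ge1$, Stirling's bound gives $b(j)\le p\binom{pj}{j}\le p(\mathrm ep)^j/\sqrt{2\pi j}$, which handles $L'<L$. For $L$ itself, use $p<L$ and the inequality $x\le \mathrm e^{x/\mathrm e}$:
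$$b(L)\le\sqrt{L/2\pi}\,(\mathrm ep)^L\le\big(\mathrm e^{1+1/(4\pi \mathrm e)}p\big)^L\le(2.8p)^L .$$

Write $s=p(tL+L')+s'$ with $0\le L'<L$ and $0\le s'<p$. The last $s'$ variables cost at most
$$q^{s'}=(q/p)^{s'/p}(pq^{p-1})^{s'/p}\le(q/p)\,(\beta_pq^{p-1})^{s'/p}.$$
Multiplying this by the bounds for $t$ blocks of size $pL$ and one block of size $pL'$ proves (9).

Finally, Lemma 14 and $s\le d/\theta$ give
$$
K(d,q)\le q\,\kappa(s)\le q^2\big(\beta_p^{1/(p-1)}q\big)^{d/q}.
$$
This completes the proof of Theorem 2. ∎

### The remaining question

For fixed $q$, the query complexities of weak testing and of optimal testing are both $\Theta_q(\kappa(\lfloor d/\theta\rfloor))$. What remains is to compute $\lim_s\kappa(s)^{1/s}$, which exists by submultiplicativity. For $q=4$, Lemma 15 and the detector $x_1\cdots x_s$ place this limit between $\sqrt8\approx2.83$ and $3$. The dual distance gives only $4^{2/3}\approx2.52$.
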